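\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_{m}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Grass}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Elow}{E_{\mathrm{low}}}
\newcommand{\Eout}{E_{\mathrm{out}}}
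\newcommand{\Ehigh}{E_{\mathrm{high}}}

\begin{document}
\title{Smooth spaces of simplices and resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14M15, 14E15, 14L30}
\keywords{Compactifications of configuration spaces, space of simplices,
resolution of singularities.}

\begin{abstract}
We show that every projective variety over $\overline{\Q}$ or
$\overline{\F}_{p}$ is resolved by a fixed locus in any smooth symmetric
resolution of the space of labeled simplices of large dimension.  Hence
smooth spaces of simplices in characteristic $p$ would give resolution of
singularities in characteristic $p$, and in large dimension they have no
characteristic-free construction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field.  A set of $n$ labeled points
spanning $\proj^{n-1}$ is the vertex set of a simplex, and each face of the
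simplex is a point of a Grassmannian.  The simplices thus form a subvariety
$X_{n}^{\circ}$ of a product of Grassmannians.  Its closure $X_{n}$ is the
\emph{space of simplices}.  A desingularization of $X_{n}$ has been sought
from several directions:
\begin{itemize}
\item Schubert's enumerative geometry of triangles takes place on a smooth
model of $X_{3}$ \cite{schubert,collino-fulton}.
\item Magyar's Borel--Weil theory of generalized Schur modules rests on
resolving certain projections of $X_{n}$.  It stops short of arbitrary
diagrams for want of such a resolution \cite{magyar,vdk-magyar}.
\item The variety $X_{n}$ parametrizes the limits of apartments in the
building of $\GL_{n}$.  In this guise it is the \emph{variety of stars} used
by Langlands to study orbital integrals \cite{langlands}.
\item If only vertices and edges are recorded, a smooth model is provided
for every $n$ by Fulton and MacPherson \cite{fulton-macpherson}.  One would
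like to do the same with all the faces.
\end{itemize}

The group $\GL_{n}$ moves a simplex and the symmetric group $S_{n}$ relabels
it.  We call a resolution of $X_{n}$ \emph{symmetric} if both actions lift to
it.  Babson, Gunnells, and Scott \cite{bgs1} built a symmetric resolution of
$X_{4}$ over $\C$, showed that its boundary has normal crossings \cite{bgs2},
and conjectured that their construction gives a smooth variety for every $n$.
In characteristic $0$ symmetric resolutions exist abstractly, by the
functorial form of Hironaka's theorem \cite{kollar}.  The question is whether
there is a direct construction, by their method or by any other.

\subsection{}
In this paper we show that this question contains the general problem of
resolution of singularities.  Let $V$ be any projective variety defined over
the algebraic closure of the prime field.  Our main theorem
(Theorem~\ref{mainthm}) says that for all large $n$ there is an explicit
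subgroup of $\GL_{n}\times S_{n}$ with the following property: in
\emph{every} symmetric resolution $Y$ of $X_{n}$, one component of the fixed
locus of this subgroup is a resolution of $V$.  If the boundary of $Y$ has
simple normal crossings, the same component is a log resolution of $V$ and
of any closed subset chosen in advance.  Two consequences follow.
\begin{itemize}
\item If $X_{n}$ has a symmetric resolution over $\overline{\F}_{p}$ for
infinitely many $n$, then every variety over $\overline{\F}_{p}$ has a
resolution (Corollary~\ref{cor:charp}).
\item For each prime $p$ and all large $n$, no symmetric resolution of
$X_{n}$ in characteristic $0$ has good reduction at $p$ compatibly with its
symmetries (Corollary~\ref{cor:badred}).  So no construction, including that
of \cite{bgs1}, yields symmetric resolutions that are smooth over $\Z$, as
the Fulton--MacPherson spaces of $\proj^{n-1}$ are.
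\end{itemize}

In \cite{bgs1} smoothness is tested on a smaller variety, the \emph{core}.
For the core we can dispense with symmetry and obtain an equivalence
(Theorem~\ref{corethm}).  Over $\Z$ or over $\F_{p}$, log resolutions exist
for all integral projective schemes if and only if they exist for the cores.
The same holds with the cores replaced by the spaces $X(3,n)$ of $n$ general
points in the plane.

Resolution is meant here in the weak sense of a proper birational morphism
from a smooth variety; we do not control the locus where it is an
isomorphism.  We do not prove that resolutions exist in characteristic $p$.
Resolution there is known in dimension at most three \cite{cossart-piltant},
and Perry and Schreieder have reported a proof when $p$ is large compared
with the dimension \cite{perry-schreieder}.  The existence of equivariant
resolutions for all actions of smooth groups, raised as an open question in
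\cite[\S2.5]{brion}, would give symmetric resolutions of all the $X_{n}$.

\subsection{}
The closest earlier results descend from Mn\"ev's universality theorem
\cite{mnev}.  Lafforgue \cite{lafforgue} proved that for each affine scheme
$V$ of finite type over $\Z$, some space of plane configurations with
prescribed incidences is an open subset of $V\times\bbA^{r}$ that surjects
onto $V$.  He observed that resolving these spaces is therefore tied to
resolution in general.  See \cite{vakil,lee-vakil,keel-tevelev} for
refinements and applications.  Hu \cite{hu} has announced, along this route,
a resolution of some scheme that is smooth over a given affine variety; we
make no use of that work.

These statements are local on $V$, and they hold only up to a smooth factor.
Neither restriction is harmless in characteristic $p$.  No method is known
for patching local resolutions in high dimension.  Moreover generic
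smoothness fails, so a resolution of $V\times\bbA^{r}$ may have singular
fibers over all the closed points of $\bbA^{r}$.  What is new in our theorems
is that they are global and involve no extra factor: the output is a smooth
complete variety birational to $V$ itself.

\subsection{}
Here is the idea.  Suppose $V$ is a hypersurface in $\proj^{d}$.  Blow up
$\proj^{d}\times\proj^{1}$ along $V\times\{0\}$, and let $\Gm$ act on the
second factor.  The proper transform of $V\times\proj^{1}$ is a divisor whose
points have different limits, as $t\to 0$, from those of the general point.
This persists in any equivariant resolution.  By the theorem of
Bia\l ynicki-Birula \cite{bb}, the divisor is then the closure of a cell, and
the base of that cell is a smooth model of $V$.  (Reading birational geometry
from the fixed components of a $\Gm$-action is familiar from the theory of
birational cobordisms \cite{wlodarczyk}.)

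Our task is to find such a divisor inside $X_{n}$.  An equation for $V$ can be
written as a determinant, in the manner of Valiant \cite{valiant}, but only
with a large matrix.  The space $X_{n}$ then has far more parameters than
$V$.  We remove all of the surplus by using the symmetric group.  We choose a
finite group $H$ of monomial matrices whose centralizer is a product of
copies of $\GL_{2}$ and a torus, and for which the relevant double coset
space has dimension exactly $\dim V+1$.  The vertices of the simplex form a
Fourier basis for $H$.  Because of this, the faces are rich enough to encode
any polynomial, although the fixed locus of $H$ has so few parameters.

\subsection{}
Section~\ref{s:setup} defines $X$ and collects facts about fixed loci.
Section~\ref{s:program} encodes $V$ by a system of linear equations.  In
section~\ref{s:group} we construct $H$ and find its centralizer, and in
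section~\ref{s:limits} we show that the limit of a certain face solves the
linear system.  Section~\ref{s:main} proves the main theorem and its
corollaries.  Section~\ref{s:core}, which is independent of the others,
treats the core.

\section{Notation and the basic variety $X$}\label{s:setup}

\subsection{}
Let $k_{0}$ be the prime field of $k$.  Varieties are reduced and
irreducible.  A \emph{resolution} of a variety $V$ is a proper birational
morphism $F\to V$ with $F$ smooth.  It is a \emph{log resolution} of
$(V,V')$, where $V'\subsetneq V$ is closed, if the preimage of $V'$ lies in a
simple normal crossings divisor.  Log resolutions of all pairs give
principalization of all ideals, since one may first blow up the ideal.

Put $E=k^{n}$ and $G=\GL(E)$, and let $T\subset G$ be the diagonal torus.
For each nonempty $I\subsetneq\{1,\dots,n\}$ let $E_{I}$ be the corresponding
coordinate subspace.  The $E_{I}$ define a point $p_{0}$ of
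$\prod_{I}\Grass_{|I|}(E)$.  Write $\pi_{I}$ for the projections of this
product, $X^{\circ}=Gp_{0}\cong G/T$, and $X=X_{n}$ for the closure of
$X^{\circ}$.  A permutation $w$ acts by $\pi_{I}(wz)=\pi_{w^{-1}I}(z)$, and
this action commutes with that of $G$.

\begin{definition}
A \emph{symmetric resolution} of $X$ is a resolution $Y\to X$ together with
an action of $G\times S_{n}$ on $Y$ for which the map is equivariant.
\end{definition}

The largest open set over which $Y\to X$ is an isomorphism is $G$-stable, so
it contains $X^{\circ}$.  We regard $X^{\circ}$ as an open subset of $Y$, and
keep the notation $\pi_{I}$ for the maps from $Y$ to the Grassmannians.

\subsection{}\label{ss:facts}
We use two standard theorems, both valid in every characteristic.
\begin{enumerate}
\item[(F)] Let $K$ be a torus, or a finite group whose order is nonzero in
$k$, acting on a smooth variety $Y$.  Then the fixed scheme $Y^{K}$ is
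smooth, with tangent spaces $(T_{y}Y)^{K}$ \cite{fogarty,iversen}.
\item[(BB)] Let $\Gm$ act on a smooth complete variety, and put
$\bar z=\lim_{t\to0}tz$.  For each component $F$ of the fixed locus, the
\emph{cell} $F^{+}=\{z\mid\bar z\in F\}$ is a smooth locally closed
subvariety, and $z\mapsto\bar z$ is a locally trivial fibration
$F^{+}\to F$ in affine spaces.  At $y\in F$, the tangent spaces of $F$ and of
the fiber are the parts of weight zero and of positive weight in the ambient
tangent space \cite{bb}.
\end{enumerate}

A monomial matrix $h$ permutes the coordinate axes by some $w_{h}\in S_{n}$.
We always let a group $H$ of monomial matrices act on $Y$ through
$h\mapsto(h,w_{h})\in G\times S_{n}$.  This action fixes $p_{0}$.

\begin{lemma}\label{lem:centralizer}
Let $Y$ be a symmetric resolution, let $H$ be a finite group of monomial
matrices whose order is nonzero in $k$, and let $L$ be its centralizer in
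$G$.  Then the closure $Y'$ of $Lp_{0}$ in $Y$ is a component of $Y^{H}$.  In
particular it is smooth.  Moreover $Y'\cap X^{\circ}=Lp_{0}$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the algebra of $n\times n$ matrices.  The group $L$ is
the unit group of $\mathfrak g^{H}$, so it is connected with Lie algebra
$\mathfrak g^{H}$, and it preserves $Y^{H}$.  Let $z\in(X^{\circ})^{H}$.  The
orbit map $g\mapsto gz$ is smooth, and it is equivariant for the conjugation
action of $H$ on $G$.  Taking $H$-invariants is exact, so $\mathfrak g^{H}$
surjects onto $(T_{z}Y)^{H}$.  By (F) the orbit $Lz$ is open in $Y^{H}$.
Hence each component of $(X^{\circ})^{H}$ is a single $L$-orbit.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $K$ and $Y$ be as in \textup{(F)}, let $\partial\subset Y$ be a
$K$-stable simple normal crossings divisor, and let $F$ be a component of
$Y^{K}$.  Let $\partial_{F}$ be the union of the sets $F\cap\Delta$, where
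$\Delta$ runs over the components of $\partial$ not containing $F$.  Then
$\partial_{F}$ is a simple normal crossings divisor on $F$.
\end{lemma}

\begin{proof}
Let $y\in F$.  The components $\Delta$ through $y$ have independent conormal
lines $N_{\Delta}\subset T_{y}^{*}Y$, and $K$ permutes them.  Let
$K_{\Delta}$ be the stabilizer of $\Delta$.  If $K_{\Delta}$ acts
nontrivially on $N_{\Delta}$, then the smooth schemes $\Delta^{K_{\Delta}}$
and $Y^{K_{\Delta}}$ have the same tangent space at $y$.  They agree near
$y$, and so $\Delta\supset F$.

Now consider the remaining components.  Those in one $K$-orbit have the same
intersection with $F$.  The sum of their conormal lines is a permutation
module, so its space of coinvariants is a line, spanned by the image of any
one of them.  Since $T_{y}^{*}F$ is the space of coinvariants of
$T_{y}^{*}Y$, and taking coinvariants is exact, the lines obtained from
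different orbits are independent in $T_{y}^{*}F$.
\end{proof}

\section{The linear system}\label{s:program}

\subsection{}\label{ss:hypersurface}
Fix a variety $V\subset\proj^{N}$ of dimension $d-1\geq1$, closed in
$\proj^{N}$, and a closed subset $V'\subsetneq V$, both defined over the
algebraic closure of $k_{0}$.  Let $V_{0}$ be the image of $V$ in
$\proj^{N}_{k_{0}}$, with its reduced structure.  Since $k_{0}$ is perfect,
$V_{0}\otimes k$ is reduced and has $V$ as a component.  Also the function
field of $V_{0}$ is generated over $k_{0}$ by $d$ nonzero elements, namely a
separating transcendence basis and a primitive element.

Thus $V_{0}$ is birational to a hypersurface in $\Gm^{d}$, and we can choose
polynomials
\[
f,\ f^{*},\ \phi_{0},\dots,\phi_{N}\in\Z[x_{1},\dots,x_{d}]
\]
with these properties.  The image of $f$ in $k_{0}[x]$ is irreducible, and
$x_{1}\cdots x_{d}$ divides $f^{*}$.  On the set $\{f=0,\ f^{*}\neq0\}$ the
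$\phi_{\nu}$ have no common zero, and $\phi=(\phi_{0}:\dots:\phi_{N})$ maps
this set isomorphically onto a dense open subset of $V_{0}\otimes k$ that
misses $V'$.

Let $W$ be the component of $\{f=0,\ f^{*}\neq0\}$ lying over $V$.  It is a
locally closed subvariety of codimension one in $\Gm^{d}$, and
$\phi\colon W\to V$ is an open immersion.

\begin{definition}
A \emph{program} is a finite system of linear equations in unknowns
$c_{\gamma}$, $\gamma\in J$, together with a list of \emph{outputs}
$\gamma_{0},\dots,\gamma_{N}\in J$.  Each equation is either \emph{additive},
of the form $\sum_{\gamma\in P}c_{\gamma}=0$ with $P\subset J$, or
\emph{multiplicative}, of the form $c_{\gamma'}=x_{i}c_{\gamma}$.  The
additive equation with $P=J$ is required to occur.  For $x\in k^{d}$, the
\emph{value} $O(x)\subset k^{N+1}$ is the image of the space of solutions
under $c\mapsto(c_{\gamma_{0}},\dots,c_{\gamma_{N}})$.
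\end{definition}

\begin{lemma}\label{lem:program}
For any $f,\phi_{0},\dots,\phi_{N}\in\Z[x]$ there is a program whose value is
the span of $(\phi_{0}(x),\dots,\phi_{N}(x))$ when $f(x)=0$, and is zero when
$f(x)\neq0$.
\end{lemma}

\begin{proof}
Start with one unknown $c_{1}$ and no equations.  Repeatedly adjoin a new
unknown $c_{\gamma'}$ together with one equation, either
$c_{\gamma'}=x_{i}c_{\gamma}$ or $c_{\gamma'}+\sum_{\gamma\in P}c_{\gamma}=0$,
whose other unknowns are old.  At each stage the solutions are
$c_{\gamma}=\psi_{\gamma}(x)c_{1}$, with $c_{1}$ arbitrary and
$\psi_{\gamma}\in\Z[x]$.

These steps let us produce $0$, negate a polynomial, duplicate it (by
negating twice), multiply it by $x_{i}$, and add two polynomials.  So we can
make $f$ and all the $\phi_{\nu}$ appear among the $\psi_{\gamma}$.  Take the
unknowns giving the $\phi_{\nu}$ as outputs, and impose $c_{\gamma}=0$ for
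the unknown giving $f$.  Finally adjoin one more unknown, with $P$ the set of
all the others.
\end{proof}

\subsection{}\label{ss:twoprograms}
We fix two programs.  The first comes from $f,\phi_{0},\dots,\phi_{N}$ and
has value $O(x)$.  The second comes from $f^{*},1,0,\dots,0$.  Its value
$O^{*}(x)$ is nonzero exactly when $f^{*}(x)=0$.

\section{The group $H$ and its centralizer}\label{s:group}

\subsection{}\label{ss:choices}
Choose a prime $\ell$ and an integer $r$, both nonzero in $k$, with $r$
larger than $N$ and larger than the number of equations in either program.
Let $\zeta\in k$ be a primitive $\ell$th root of unity, and let $C=\Z/r$.
Choose also any integer $q\geq0$; its only role is to pad $n$.

Let $\Lambda$ be the $\F_{\ell}$-vector space with basis consisting of
vectors $\eta_{1},\dots,\eta_{q}$ and vectors
\[
\eps(\kappa,j),\qquad j\in C,
\]
where $\kappa$ runs over the $3d+2$ symbols $s$, $o$, $a_{i}$, $b_{i}$,
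$m_{i}$ ($1\leq i\leq d$).  The group $C$ acts on $\Lambda$ by translating
$j$ and fixing the $\eta$'s.  Let $\cP$ be the $C$-stable family made up of
the following affine subspaces of $\Lambda$:
\begin{enumerate}
\item the linear span $\Pi_{0}$ of the $\eps(\kappa,j)$ with $\kappa$
different from all the $m_{i}$;
\item the line $\Pi(a_{i},j)$ through $\eps(a_{i},j)$ and $\eps(m_{i},j)$,
and the line $\Pi(b_{i},j)$ through $\eps(b_{i},j)$ and $\eps(m_{i},j)$, for
all $i$ and $j$;
\item the points $\{\eta_{1}\},\dots,\{\eta_{q}\}$.
\end{enumerate}
For each $i$ and $j$ the three subspaces $\Pi_{0}$, $\Pi(a_{i},j)$,
$\Pi(b_{i},j)$ form a triangle with corners $\eps(a_{i},j)$, $\eps(b_{i},j)$,
$\eps(m_{i},j)$.  Each corner lies in exactly two members of $\cP$, and every
other point of $\Lambda$ lies in at most one.

\subsection{}\label{ss:fourier}
Let $E$ be the vector space with basis
$\{v_{\Pi,\chi}\mid\Pi\in\cP,\ \chi\in\Pi\}$.  Its dimension is
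\[
n=\ell^{\,r(2d+2)}+2dr\ell+q.
\]
Write $E_{\Pi}$ for the span of the basis vectors with a given $\Pi$, and
$E^{\chi}$ for the span of those with a given $\chi$.  An element $\alpha$ of
$A=\Hom(\Lambda,k^{\times})$ acts on $E^{\chi}$ by the scalar $\alpha(\chi)$,
and $C$ permutes the basis.  Let $H\subset\GL(E)$ be the group generated by
$A$ and $C$.  It is a quotient of $A\rtimes C$, so its order is nonzero in
$k$.

For $\Pi\in\cP$ and $\alpha\in A$ put
\[
e_{\Pi,\alpha}=\sum_{\chi\in\Pi}\alpha(\chi)\,v_{\Pi,\chi}.
\]
If $\Pi$ is a coset of the linear subspace $\Lambda'$, the line
$ke_{\Pi,\alpha}$ depends only on the restriction of $\alpha$ to $\Lambda'$.
Every character of $\Lambda'$ arises, and distinct characters are linearly
independent.  So these lines decompose $E_{\Pi}$ as a direct sum, and $A$
permutes them transitively.  The group $C$ permutes the whole collection of
$n$ lines.

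\emph{We identify $E$ with $k^{n}$ so that the lines $ke_{\Pi,\alpha}$ are
the coordinate axes.}  Then $H$ is a group of monomial matrices, and each
$E_{\Pi}$ is one of the subspaces $E_{I}$.

\subsection{}\label{ss:L}
Next we describe the centralizer $L$ of $H$.  A matrix commutes with $A$ if
and only if it preserves every $E^{\chi}$.  The space $E^{\chi}$ has
dimension two when $\chi$ is a corner, and at most one otherwise.  At the
corners we use the ordered bases
\[
\begin{array}{ll}
(v_{\Pi_{0},\chi},\ v_{\Pi(a_{i},j),\chi})&\text{for }\chi=\eps(a_{i},j),\\
(v_{\Pi_{0},\chi},\ v_{\Pi(b_{i},j),\chi})&\text{for }\chi=\eps(b_{i},j),\\
(v_{\Pi(a_{i},j),\chi},\ v_{\Pi(b_{i},j),\chi})&\text{for }\chi=\eps(m_{i},j).
\end{array}
\]
These are compatible with $C$, which acts freely on the corners.  Therefore
an element $g\in L$ consists of a matrix $g_{\kappa}\in\GL_{2}$ for each of
the $3d$ symbols $\kappa=a_{i},b_{i},m_{i}$, and a nonzero scalar for each
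$C$-orbit of one-dimensional spaces $E^{\chi}$.  It is essential that
$g_{\kappa}$ does not depend on $j$.

Let $B\subset L$ be the subgroup where each $g_{\kappa}$ is lower triangular,
and let $S\subset B$ be the torus where each $g_{\kappa}$ is diagonal.  The
weight spaces of $S$ in $E$ are the spans of the $C$-orbits of the vectors
$v_{\Pi,\chi}$, and $S$ scales them independently.

The stabilizer of $p_{0}$ in $L$ is $T'=L\cap T$.  An element of $T$ that
commutes with $A$ is scalar on each $E_{\Pi}$, because $A$ is transitive on
the axes in $E_{\Pi}$.  So $T'$ consists of the maps that act on each
$E_{\Pi}$ by a scalar depending only on the $C$-orbit of $\Pi$.

\subsection{}
Let $(u_{\kappa},u'_{\kappa})$ be the top row of $g_{\kappa}$, and let
$L^{\circ}\subset L$ be the open set where all these entries are nonzero.  On
$L^{\circ}$ define
\[
\theta_{\kappa}=u_{\kappa}/u'_{\kappa},\qquad
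x_{i}(g)=-\,\theta_{a_{i}}\theta_{m_{i}}/\theta_{b_{i}}.
\]

\begin{lemma}\label{lem:cosets}
The map $x\colon L^{\circ}\to\Gm^{d}$ has a section $\sigma$, and its fibers
are the double cosets $B\sigma(x)T'$.  The set $x^{-1}(W)$ is irreducible of
codimension one in $L$.
\end{lemma}

\begin{proof}
Two elements of $L^{\circ}$ lie in the same coset $Bg$ exactly when they have
the same $\theta_{\kappa}$ for all $\kappa$.  Let $\tau\in T'$ act by
$\tau_{0}$ on $E_{\Pi_{0}}$, by $\tau_{a_{i}}$ on $E_{\Pi(a_{i},j)}$, and by
$\tau_{b_{i}}$ on $E_{\Pi(b_{i},j)}$.  Replacing $g$ by $g\tau$ multiplies
$\theta_{a_{i}}$, $\theta_{b_{i}}$, $\theta_{m_{i}}$ by
\[
\tau_{0}/\tau_{a_{i}},\qquad\tau_{0}/\tau_{b_{i}},\qquad
\tau_{a_{i}}/\tau_{b_{i}}
\]
respectively.  This preserves $x_{i}$.  It also lets us arrange
$\theta_{a_{i}}=\theta_{b_{i}}=1$, and then $\theta_{m_{i}}=-x_{i}$.  So we
may take for $\sigma(x)$ the element with
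\[
g_{a_{i}}=g_{b_{i}}=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
g_{m_{i}}=\begin{pmatrix}-x_{i}&1\\0&1\end{pmatrix},
\]
and with all scalars equal to $1$.  The set $x^{-1}(W)=B\sigma(W)T'$ is the
image of an irreducible variety.  It has codimension one because $x$ is a
smooth surjection.
\end{proof}

\section{Limits of faces}\label{s:limits}

\subsection{}\label{ss:lambda}
From now on $Y$ is a symmetric resolution of $X_{n}$, and $Y'$ is the smooth
complete $L$-variety of Lemma~\ref{lem:centralizer}.

We split $E=\Elow\oplus\Eout\oplus\Ehigh$ as follows.  The space $\Elow$ is
spanned by $v_{\Pi_{0},0}$, the vectors $v_{\Pi_{0},\eps(s,j)}$, and the
first basis vector at each corner.  The space $\Eout$ is spanned by the
vectors $v_{\Pi_{0},\eps(o,j)}$.  The space $\Ehigh$ is spanned by all the
other $v_{\Pi,\chi}$.  Each summand is a sum of weight spaces of $S$, and
$\Eout$ is a single one.  We identify $k^{N+1}$ with the span of the
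$v_{\Pi_{0},\eps(o,j)}$ for $0\leq j\leq N$.

Choose a one-parameter subgroup $\lambda$ of $S$ whose weights on $\Elow$ are
smaller than its weight on $\Eout$, and whose weights on $\Ehigh$ are larger.
These conditions define an open cone.  Only finitely many subgroups of $S$
occur as stabilizers on $Y'$, since $Y'$ is covered by finitely many
$S$-stable affine open sets \cite{sumihiro}.  So we may also require that
$\lambda$ and $S$ have the same fixed points on $Y'$.  For $z\in Y'$ write
$\bar z=\lim_{t\to0}\lambda(t)z$.

\begin{lemma}\label{lem:Binvariance}
For $b\in B$ and $z\in Y'$ we have $\overline{bz}=\bar z$.
\end{lemma}

\begin{proof}
At each corner the first basis vector has smaller weight than the second.
Hence $\lambda(t)b\lambda(t)^{-1}$ has a limit $b_{0}\in S$ as $t\to0$, and
$\overline{bz}=b_{0}\bar z=\bar z$.
\end{proof}

\subsection{}\label{ss:omega}
The fixed locus of $\lambda$ in a Grassmannian of $E$ is a disjoint union of
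products of Grassmannians of the weight spaces.  So on each component of
$(Y')^{S}$, the dimensions of $\pi_{I}(y)\cap\Elow$ and of
\[
\omega_{I}(y):=\pi_{I}(y)\cap\Eout
\]
are constant, and $\omega_{I}$ is a morphism to a Grassmannian of $\Eout$.

The limit of a subspace under $\lambda$ is spanned by the lowest weight
components of its vectors.  In particular
\begin{equation}\label{eq:limit}
\omega_{I}(\overline{gp_{0}})=\text{the projection to $\Eout$ of }\
gE_{I}\cap(\Eout\oplus\Ehigh).
\end{equation}

\begin{proposition}\label{prop:faces}
There are subsets $I$ and $I^{*}$ such that for all $g\in L^{\circ}$,
\[
\omega_{I}(\overline{gp_{0}})=O(x(g))\qquad\text{and}\qquad
\omega_{I^{*}}(\overline{gp_{0}})=O^{*}(x(g)).
\]
\end{proposition}

\begin{proof}
The construction is the same for both programs, so we treat the first.  We
record the program in subsets $P(\kappa,j)\subset J$:
\begin{enumerate}
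\item The sets $P(s,j)$ list the additive equations.
\item For each equation $c_{\gamma'}=x_{i}c_{\gamma}$ we use its own index
$j$, and put $P(a_{i},j)=\{\gamma\}$ and $P(b_{i},j)=\{\gamma'\}$.
\item For $0\leq j\leq N$ we put $P(o,j)=\{\gamma_{j}\}$.
\end{enumerate}
All other $P(\kappa,j)$ are empty.  There is room for this by the choice of
$r$.  For $\gamma\in J$, let $\alpha_{\gamma}\in A$ take the value $\zeta$ on
those $\eps(\kappa,j)$ with $\gamma\in P(\kappa,j)$, and the value $1$ on the
other basis vectors of $\Lambda$.  Let $E_{I}$ be the span of the vectors
$e_{\Pi_{0},\alpha_{\gamma}}$ for $\gamma\in J$ and the vectors $e_{\Pi,1}$
for the lines $\Pi\in\cP$.  This is a proper nonzero coordinate subspace.

Consider a vector
\[
e=\sum_{\gamma}c_{\gamma}\,e_{\Pi_{0},\alpha_{\gamma}}
 +\sum_{\text{lines }\Pi}c_{\Pi}\,e_{\Pi,1}
\]
of $E_{I}$, and put $c(\kappa,j)=\sum_{\gamma\in P(\kappa,j)}c_{\gamma}$.
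The coefficient of $v_{\Pi_{0},0}$ in $e$ is $\sum_{\gamma}c_{\gamma}$.  When
this vanishes, the coefficient of $v_{\Pi_{0},\eps(\kappa,j)}$ is
$(\zeta-1)c(\kappa,j)$.  For a line $\Pi$, every $v_{\Pi,\chi}$ has
coefficient $c_{\Pi}$.  Hence $ge$ has no component in $\Elow$ if and only if
\[
\sum_{\gamma}c_{\gamma}=0,\qquad c(s,j)=0\quad\text{for all }j,
\]
and, for all $i$ and $j$,
\begin{align*}
(\zeta-1)\,\theta_{a_{i}}\,c(a_{i},j)+c_{\Pi(a_{i},j)}&=0,\\
(\zeta-1)\,\theta_{b_{i}}\,c(b_{i},j)+c_{\Pi(b_{i},j)}&=0,\\
\theta_{m_{i}}\,c_{\Pi(a_{i},j)}+c_{\Pi(b_{i},j)}&=0.
\end{align*}
The first two of these three equations determine the $c_{\Pi}$.  The third
then becomes
\[
c(b_{i},j)=x_{i}(g)\,c(a_{i},j).
\]
So the conditions on the $c_{\gamma}$ are exactly the equations of the
program at the point $x(g)$.  When they hold, the component of $ge$ in
$\Eout$ is $(c_{\gamma_{0}},\dots,c_{\gamma_{N}})$ times a nonzero scalar
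that does not depend on $e$.  Now apply \eqref{eq:limit}.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $g\in L^{\circ}$ and $g'\in L$.  If $\overline{gp_{0}}$ and
$\overline{g'p_{0}}$ lie in the same component of $(Y')^{S}$, then
$g'\in L^{\circ}$.
\end{lemma}

\begin{proof}
For $\Pi\in\cP$, the subspace $g'E_{\Pi}$ is the sum of the lines
$kg'v_{\Pi,\chi}$.  These lie in different spaces $E^{\chi}$, so the limit of
$g'E_{\Pi}$ is the sum of their limits.  If $\chi$ is not a corner, the line
does not depend on $g'$.  If $\chi=\eps(\kappa,j)$ is a corner, then
$g'v_{\Pi,\chi}$ is a column of $g'_{\kappa}$, and the limit of the line lies
in $\Elow$ exactly when the top entry of that column is nonzero.  Every
column occurs for some $\Pi$.  Thus whether $g'$ lies in $L^{\circ}$ is
determined by the dimensions in which the limits of the $g'E_{\Pi}$ meet
$\Elow$.  By \ref{ss:omega} these dimensions are the same for $g$ and $g'$.
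\end{proof}

\section{The resolution $F$}\label{s:main}

\begin{theorem}\label{mainthm}
Let $V$ be a projective variety over $k$ and let $V'\subsetneq V$ be a closed
subset, both defined over the algebraic closure of the prime field.  For
every sufficiently large $n$ there are commuting subgroups $H$ and $S$ of
$\GL_{n}\times S_{n}$, with $H$ finite of order nonzero in $k$ and $S$ a
torus, such that the following hold for every symmetric resolution $Y$ of
$X_{n}$.
\begin{enumerate}
\item Some component $F$ of $Y^{H}\cap Y^{S}$ is a resolution of $V$.
\item If $Y\smallsetminus X_{n}^{\circ}$ is a simple normal crossings
divisor, then $F$ is a log resolution of $(V,V')$.
\end{enumerate}
\end{theorem}

In particular $F$ is projective whenever $Y$ is.

\begin{proof}
The statement is trivial if $V$ is a point, so we may use the constructions
of sections~\ref{s:program}--\ref{s:limits}.  Since $q$ is arbitrary, they
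apply to all large $n$.  The groups $H$ and $S$ do not depend on $Y$.  By
Lemma~\ref{lem:centralizer} and (F), the components of $(Y')^{S}$ are smooth
complete varieties, and they are components of $Y^{H}\cap Y^{S}$.

Let $D$ be the closure in $Y'$ of $x^{-1}(W)p_{0}$.  The fibers of
$L\to Lp_{0}$ are the cosets of $T'$, so $D$ is a prime divisor by
Lemma~\ref{lem:cosets}.  The cells of (BB) for $\lambda$ form a finite
partition of $Y'$.  Let $F_{0}$ be the component of $(Y')^{S}$ whose cell is
dense in $Y'$, and let $F$ be the component whose cell contains a dense open
subset of $D$.

For general $g\in L^{\circ}$ we have $f(x(g))\neq0$.  So by
Proposition~\ref{prop:faces} the space $\omega_{I}$ is zero on $F_{0}$.  If
instead $x(g)\in W$, then $\omega_{I}(\overline{gp_{0}})$ is the line
$\phi(x(g))$.  So $\omega_{I}$ has dimension one on $F$, and it defines a
morphism
\[
\omega_{I}\colon F\longrightarrow\proj(\Eout).
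\]
In particular $F\neq F_{0}$, and $F^{+}$ is not dense in $Y'$.  But the
closure of $F^{+}$ is irreducible and contains the divisor $D$.  It must
therefore equal $D$.

Let $W'$ be the locally closed set of $x\in W$ with $\sigma(x)p_{0}\in F^{+}$.
By Lemmas~\ref{lem:cosets} and~\ref{lem:Binvariance},
\[
F^{+}\cap x^{-1}(W)p_{0}=B\sigma(W')p_{0}.
\]
The left side is dense in $D$, and hence in $F^{+}$.  It follows that $W'$ is
a dense open subset of $W$.  It also follows, using
Lemma~\ref{lem:Binvariance} again, that the morphism
\[
\psi\colon W'\longrightarrow F,\qquad\psi(x)=\overline{\sigma(x)p_{0}},
\]
is dominant.  By Proposition~\ref{prop:faces} we have
$\omega_{I}\circ\psi=\phi$.  Thus $\omega_{I}$ maps $F$ onto $V$, and we have
inclusions of function fields
\[
k(V)\subset k(F)\subset k(W).
\]
The composite is an isomorphism, since $\phi\colon W\to V$ is an open
immersion.  So $\omega_{I}\colon F\to V$ is birational.  This proves (1).

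Now suppose that $Y\smallsetminus X^{\circ}$ has simple normal crossings.
None of its components contains $Y'$.  By Lemmas~\ref{lem:centralizer}
and~\ref{lem:trace}, the set $\partial=Y'\smallsetminus Lp_{0}$ is a simple
normal crossings divisor on $Y'$.  Applying Lemma~\ref{lem:trace} to $S$, we
get a simple normal crossings divisor $\partial_{F}$ on $F$.  Let
$y\in F\smallsetminus\partial_{F}$.  We must show that
$\omega_{I}(y)\notin V'$.

We claim that the fiber $\Phi$ of $F^{+}\to F$ over $y$ meets $Lp_{0}$.
Otherwise $\Phi$, being irreducible, lies in a component $\Delta$ of
$\partial$.  Then $y\in\Delta$, so $F\subset\Delta$ by the choice of $y$.
Hence $T_{y}\Delta$ contains $T_{y}F+T_{y}\Phi=T_{y}F^{+}$.  The variety
$\Delta$ is smooth, complete, and $\lambda$-stable.  By (BB) the cell of $F$
in $\Delta$ has the same dimension as $F^{+}$, so $F^{+}\subset\Delta$.  This
is impossible, because $F^{+}$ meets $Lp_{0}$.

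So $y=\overline{gp_{0}}$ for some $g\in L$.  The component $F$ also contains
the points $\psi(x)$ for $x\in W'$.  Comparing $y$ with one of these, we find
that $g\in L^{\circ}$ by Lemma~\ref{lem:detect}, and that
$\omega_{I}(y)\neq0$ and $\omega_{I^{*}}(y)=0$ by \ref{ss:omega}.
Proposition~\ref{prop:faces} now gives
\[
f(x(g))=0,\qquad f^{*}(x(g))\neq0,\qquad\omega_{I}(y)=\phi(x(g)).
\]
By \ref{ss:hypersurface} this point is not in $V'$.  This proves (2).
\end{proof}

\begin{corollary}\label{cor:charp}
Let $k=\overline{\F}_{p}$.  If $X_{n}$ has a symmetric resolution for
infinitely many $n$, then every variety over $k$ has a resolution.  If these
symmetric resolutions can be chosen with simple normal crossings boundary,
then every pair $(V,V')$ over $k$ has a log resolution.
\end{corollary}

\begin{proof}
Nagata's compactification theorem and Chow's lemma reduce both statements to
the projective case, which is Theorem~\ref{mainthm}.
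\end{proof}

\begin{corollary}\label{cor:badred}
For each prime $p$ there is an integer $n_{p}$ with the following property.
Let $n\geq n_{p}$, and let $R$ be a discrete valuation ring of characteristic
$0$ and residue characteristic $p$.  Then there is no smooth proper
$R$-scheme with an action of $\GL_{n,R}\times S_{n}$ whose geometric generic
fiber is a symmetric resolution of $X_{n}$.
\end{corollary}

\begin{proof}
Let $V$ be a smooth plane cubic over $\Q$ with $j$-invariant $1/p$.  Carry
out the construction in characteristic $0$ with $\ell$ and $r$ prime to $p$,
and let $n_{p}$ be the value of $n$ for $q=0$.  Suppose that $\mathcal Y$ is
a scheme as in the statement, with geometric generic fiber $Y$.  The curve
$F\subset Y$ of Theorem~\ref{mainthm} is isomorphic to $V$.

Let $m\neq p$ be a prime so large that no nonzero weight of $S$ on the normal
bundle of $F$ in $Y'$ is trivial on the $m$-torsion subgroup $S[m]$.  By (F),
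the curve $F$ is a component of the fixed locus of the finite group
$K=H\cdot S[m]$, whose order is prime to $p$.

After a finite extension of its fraction field, we may assume that $R$
contains the $\ell m$th roots of unity and that $F$ is defined over the
fraction field.  The change of basis in \ref{ss:fourier} is invertible over
$R$, so $K\subset\GL_{n}(R)\times S_{n}$.  The fixed scheme of a finite group
of invertible order on a smooth $R$-scheme is smooth over $R$
\cite[Prop.~3.4]{edixhoven}.  So the closure of $F$ in $\mathcal Y$ is a
smooth proper curve over $R$.  This forces $j(V)\in R$, a contradiction.
\end{proof}

\begin{remark}
The theorem extends to the varieties of stars of other groups.  Let $G'$ be
reductive, with maximal torus $T_{G'}$, Weyl group $W_{G'}$, and flag variety
$\mathcal B$.  Let $Y$ be a $G'\times W_{G'}$-equivariant resolution of the
closure of $G'/T_{G'}$ in $\mathcal B^{W_{G'}}$.  Suppose that $G'$ has a
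Levi subgroup $M\supset T_{G'}$ of type $A_{n-1}$.  The argument of
Lemma~\ref{lem:centralizer}, applied to the connected center of $M$, shows
that the closure of $M/T_{G'}$ in $Y$ is smooth.  This closure is a symmetric
resolution of $X_{n}$.  So Corollary~\ref{cor:charp} holds for each of the
classical series.
\end{remark}

\section{The core $Z$}\label{s:core}

\subsection{}
In this section $R$ is $\Z$ or $\F_{p}$.  A \emph{pair} $(V,V')$ consists of
an integral projective $R$-scheme and a proper closed subset.  A \emph{log
resolution} of the pair is a birational morphism to $V$ from a regular
integral projective $R$-scheme, such that the preimage of $V'$ lies in a
simple normal crossings divisor.

Let $Z_{n}^{\circ}$ be the quotient by $T$ of the space of complete flags in
$R^{n}$ whose Pl\"ucker coordinates are all invertible.  It parametrizes the
relative positions of a simplex and a flag in general position.  For $n=4$
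the core of \cite{bgs1} is a compactification of it.

For $n\geq5$, let $X(3,n)\subset(\proj^{2})^{n-4}$ be the space of $n$ points
in the plane, no three collinear, of which the first four are the
\emph{frame}
\[
(1:0:0),\quad(0:1:0),\quad(0:0:1),\quad(1:1:1).
\]

\subsection{}\label{ss:coreopen}
The scheme $Z_{n}^{\circ}$ is open in $X(3,n)\times\Gm^{s}$, where
$s=3+\binom{n-3}{2}$.  Indeed, modulo scalars there is a unique element of
$T$ that moves the $3$-plane of a flag to the row space of a $3\times n$
matrix whose first four columns are the frame and whose other columns begin
with $1$.  The columns give a point of $X(3,n)$.  The rest of the flag
consists of a flag in the $3$-plane and a flag in the quotient, each in the
big cell.  Coordinates on these two cells are given by the Pl\"ucker ratios
$p_{2}/p_{1}$, $p_{3}/p_{1}$, $p_{13}/p_{12}$ and
$p_{1\dots(i-1)j}/p_{1\dots i}$ for $4\leq i<j\leq n$, all of which are
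invertible.

\begin{definition}
A \emph{normal crossings model} of an integral $R$-scheme $U$ consists of a
regular integral projective $R$-scheme $Y$, a simple normal crossings divisor
$\partial\subset Y$, and a birational morphism $Y\smallsetminus\partial\to U$.
A \emph{stratum} is an irreducible component of an intersection of components
of $\partial$.
\end{definition}

For example, a regular projective compactification of $U$ with simple normal
crossings boundary is such a model.  So is a log resolution of any projective
compactification of $U$ and its boundary.

\begin{proposition}\label{prop:stratum}
Let $(V,V')$ be a pair, let $n$ be sufficiently large, and let $s\geq0$.
Then in any normal crossings model of $X(3,n)\times\Gm^{s}$, after finitely
many blowups of strata, some stratum is a log resolution of $(V,V')$.
\end{proposition}

The proof uses two lemmas.  The first is Goward's principalization of
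monomial ideals \cite{goward}; we include the argument because we need it
over $\Z$.  The second is a form of the constructions of von Staudt and
Mn\"ev.  It is simpler than the usual form because we allow points to
coincide.

\begin{lemma}\label{lem:goward}
Let $\partial$ be a simple normal crossings divisor on a regular noetherian
scheme $Y$, and let $u$ be a unit on $Y\smallsetminus\partial$.  After
finitely many blowups of strata, one of $u$ and $u^{-1}$ is regular at each
point.
\end{lemma}

\begin{proof}
Write $\operatorname{div}u=\sum a_{i}\Delta_{i}$.  Call $(i,j)$ \emph{bad} if
$a_{i}>0>a_{j}$ and $\Delta_{i}$ meets $\Delta_{j}$.  Choose a bad pair with
$a_{i}-a_{j}$ maximal, and blow up $\Delta_{i}\cap\Delta_{j}$.  This
separates the two divisors.  The exceptional components have coefficient
$a_{i}+a_{j}$, which is strictly between $a_{j}$ and $a_{i}$.  Any other
component that meets them comes from one that met
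$\Delta_{i}\cap\Delta_{j}$.  So each new bad pair has a difference smaller
than $a_{i}-a_{j}$, and the process ends with no bad pairs.
\end{proof}

\subsection{}
Choose an embedding $V\subset\proj^{N}_{R}$ whose coordinates
$\phi_{0},\dots,\phi_{N}$ are all nonzero on $V$, and such that $\phi_{0}$
vanishes on $V'$.  Let $K$ be the function field of $V$.

Put $\mathbf P=(\proj^{2})^{n-4}\times(\proj^{1})^{s}$.  Let $\cD$ be the set
of divisors on $\mathbf P$ given by the $3\times3$ determinants of the $n$
points, together with the divisors $0$ and $\infty$ of each factor
$\proj^{1}$.  The complement of their union is $X(3,n)\times\Gm^{s}$.

\begin{lemma}\label{lem:staudt}
For all large $n$ and all $s$, there is a point $\xi\in\mathbf P$ with
residue field $K$ such that:
\begin{enumerate}
\item the local equations of the members of $\cD$ through $\xi$ generate the
maximal ideal of $\cO_{\mathbf P,\xi}$;
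\item each $\phi_{\mu}/\phi_{\nu}$ is the value at $\xi$ of a ratio of two
homogeneous coordinates on some factor $\proj^{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many defining relations for the subring
$R'=R[\phi_{\mu}/\phi_{\nu}]$ of $K$.  Write each as an equality of two
polynomials in the generators with nonnegative integer coefficients.  Let
$Q\subset R'$ be a finite set containing $0$, $1$, the generators, and all
the partial products and sums that occur in evaluating these polynomials, and
nothing else.  Then $R'$ is the quotient of $R[t_{a}\mid a\in Q]$ by
\begin{equation}\label{eq:atomic}
t_{0},\qquad t_{1}-1,\qquad t_{a}+t_{b}-t_{a+b},\qquad t_{a}t_{b}-t_{ab},
\end{equation}
where we take all such expressions whose indices lie in $Q$.  Indeed, modulo
these, each $t_{a}$ is a polynomial in the generators and the defining
relations hold.

To the frame adjoin the point $P_{\infty}=(1:1:0)$, the points
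$P_{a,b}=(a:b:1)$ for $a,b\in Q$, and enough copies of $(0:0:1)$ to make $n$
points.  Take $0$ in each factor $\proj^{1}$.  This is a $K$-point of
$\mathbf P$.  Its image $\xi$ has residue field $K$ and satisfies (2).

Now let all these points vary in the evident affine charts, and impose the
equations of the members of $\cD$ through $\xi$.  The coordinates on the
factors $\proj^{1}$ vanish.  Collinearities with two frame points fix
$P_{\infty}$ and the copies of $(0:0:1)$.  Collinearities with $(0:1:0)$ and
with $(1:0:0)$ say that the first coordinate of $P_{a,b}$ depends only on
$a$, and the second only on $b$.  The point $P_{a,a}$ is collinear with
$(0:0:1)$ and $(1:1:1)$, so we may write $P_{a,b}=(t_{a}:t_{b}:1)$.
Collinearities with two frame points give $t_{0}=0$ and $t_{1}=1$.  Finally,
the determinants of the triples
\[
P_{\infty},\ P_{0,b},\ P_{a,a+b}\qquad\text{and}\qquad
(0:0:1),\ P_{1,a},\ P_{b,ab}
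\]
give the other two expressions in \eqref{eq:atomic}, up to sign.  (If a
triple repeats a point, the expression is already zero.)  So the quotient of
the coordinate ring of the chart is $R'$, and its localization at $\xi$ is
the field $K$.  This proves (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stratum}]
Let $(Y,\partial)$ be a normal crossings model.  On each factor of
$\mathbf P$, the homogeneous coordinates define members of $\cD$.  So their
ratios are units on $Y\smallsetminus\partial$.  Apply Lemma~\ref{lem:goward}
to all of these ratios.  Then locally on $Y$ the coordinates of each factor
are totally ordered by divisibility, and we obtain a birational morphism
$\pi\colon Y\to\mathbf P$.  The preimage of each member of $\cD$ lies in
$\partial$.

By Lemma~\ref{lem:staudt}, the regular local ring $\cO_{\mathbf P,\xi}$ has a
regular system of parameters $h_{1},\dots,h_{c}$ consisting of equations of
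members of $\cD$.  Let $\xi_{j}$ be the point given by the prime ideal
$(h_{1},\dots,h_{j})$, and let $\mathbf P_{j}$ be its closure.  We show by
induction that some stratum $Y_{j}$ maps birationally onto $\mathbf P_{j}$,
starting with $Y_{0}=Y$.

The local ring of $\mathbf P_{j}$ at $\xi_{j+1}$ is a discrete valuation
ring, so $Y_{j}\to\mathbf P_{j}$ is an isomorphism over a neighborhood of
$\xi_{j+1}$.  Let $Y_{j+1}$ be the prime divisor of $Y_{j}$ whose generic
point lies over $\xi_{j+1}$.  The preimage in $Y$ of the member of $\cD$ with
equation $h_{j+1}$ is a union of components of $\partial$.  It contains
$Y_{j+1}$ but not $Y_{j}$.  So $Y_{j+1}$ is a component of the intersection
of $Y_{j}$ with a component of $\partial$, and is a stratum.

Put $F=Y_{c}$.  It is regular and projective, with function field $K$.  The
components of $\partial$ not containing $F$ cut out a simple normal crossings
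divisor $\partial_{F}$.  Each $\phi_{\mu}/\phi_{\nu}$ is the restriction to
$F$ of a coordinate ratio $u$ that is invertible at the generic point of $F$.
One of $u$ and $u^{-1}$ is regular at each point.  So locally on $F$ one of
the $\phi_{\nu}$ divides all the others, and the birational map from $F$ to
$V$ is a morphism.  The divisor of $u$ is supported on components of
$\partial$ not containing $F$.  Hence every $\phi_{\mu}/\phi_{\nu}$ is a unit
on $F\smallsetminus\partial_{F}$, and this open set maps to the locus where
no coordinate vanishes.  Therefore the preimage of $V'$ lies in
$\partial_{F}$.
\end{proof}

\begin{theorem}\label{corethm}
Let $R$ be $\Z$ or $\F_{p}$.  The following are equivalent:
\begin{enumerate}
\item Every pair $(V,V')$ over $R$ has a log resolution.
\item For infinitely many $n$, the scheme $Z_{n}^{\circ}$ has a normal
crossings model.
\item For infinitely many $n$, the scheme $X(3,n)$ has a normal crossings
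model.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, apply it to projective compactifications of $Z_{n}^{\circ}$ and
$X(3,n)$ and their boundaries; this gives (2) and (3).  Conversely, by
\ref{ss:coreopen} a normal crossings model of $Z_{n}^{\circ}$ is also one of
$X(3,n)\times\Gm^{s}$.  So each of (2) and (3) implies (1), by
Proposition~\ref{prop:stratum}.
\end{proof}

\end{document}
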